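\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\dd}{\partial}
\newcommand{\ep}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{add}[theo]{Addendum}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}

\title[Optimal rates for the iterated variational operator]{Optimal rates of convergence for the iterated variational operator of the Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a nonconvex Hamilton-Jacobi equation with Lipschitz initial condition, the variational operator iterated along a subdivision of mesh $\delta$ is known to converge to the viscosity operator. We prove that the error is $O(\delta)$, uniformly in space, with an explicit constant that is sharp for integrable Hamiltonians. The order is exactly $\delta$ for every integrable Hamiltonian that is neither convex nor concave. We then drop the $\cc^2$ assumption: if the second differences of the Hamiltonian in the momentum variable are bounded by a modulus $\omega$, the error is $O(\omega(\sqrt\delta))$, and this is optimal for every $\omega$.
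\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about two ways of solving the equation
\begin{equation}\tag{HJ}\label{HJ}
\dd_t u(t,q)+H(t,q,\dd_q u(t,q))=0,\qquad q\in\rr^d,
\end{equation}
from a Lipschitz initial condition, when $H$ is not convex in the momentum variable $p$. One is the viscosity operator $V^t_s$ of M. G. Crandall and P.-L. Lions \cite{CL83}. The other is the variational operator $R^t_s$, which goes back to J.-C. Sikorav and M. Chaperon (see \cite{Cha}) and selects one characteristic above each point.

They agree for convex Hamiltonians by a theorem of T. Joukovskaia \cite{Jou}, but not in general. Q. Wei \cite{Wei} proved a conjecture of Chaperon and Viterbo: for compactly supported Hamiltonians, iterating $R$ along finer and finer subdivisions yields $V$. J. D. Castillo Colmenares \cite{Cas} treated the contact case, and V. Roos \cite[Theorem 1.9]{R1} obtained locally uniform convergence under the following assumption.

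\begin{hyp}\label{esti}
The Hamiltonian is $\cc^2$ and, for some $C>0$,
\[\|\dd^2_{(q,p)}H\|\le C,\qquad \|\dd_{(q,p)}H\|\le C(1+\|p\|),\qquad |H|\le C(1+\|p\|)^2 .\]
\end{hyp}

These results are qualitative, and to our knowledge no rate has been given for this iteration. The general theory of monotone schemes with time step $\delta$ \cite{CL84,Sou85} gives errors of order $\sqrt\delta$. We show that the true order is $\delta$, and we determine what it becomes when $H$ is less regular.

\subsection{Admissible and variational operators}
Let $\phi^t_s=(Q^t_s,P^t_s)$ be the Hamiltonian flow of $H$, and let $\aaa^t_s(\gamma)=\int_s^t (p\cdot\dot q-H)\,d\tau$ be the action of a trajectory $\gamma$. By a \emph{classical solution} we mean a Lipschitz $\cc^2$ solution of \eqref{HJ}. We call $H$ \emph{integrable} if it depends only on $p$.

\begin{defi}
A family $(R^t_s)_{s\le t}$ of maps from the space of Lipschitz functions on $\rr^d$ to itself is an \emph{admissible operator} if it has the following properties.
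\begin{enumerate}
\item Monotonicity: $R^t_su\le R^t_sv$ whenever $u\le v$.
\item Additivity: $R^t_s(u+c)=R^t_su+c$ for $c\in\rr$.
\item Compatibility: $R^t_sw(s,\cdot)=w(t,\cdot)$ for each classical solution $w$ on $[s,t]\times\rr^d$.
\end{enumerate}
It is a \emph{variational operator} if it satisfies (1), (2) and
\begin{enumerate}
\item[(3')] Variational property: if $u$ is Lipschitz and $\cc^1$ and $x\in\rr^d$, then $R^t_su(x)=u(q)+\aaa^t_s(\gamma)$ for some trajectory $\gamma$ issued from a point $(q,du(q))$ at time $s$ and lying above $x$ at time $t$.
\end{enumerate}
\end{defi}
By the method of characteristics, (3') implies (3). The viscosity operator is admissible. We call \emph{minmax operator} the variational operator built in \cite[Theorem 1.6]{R1}.

For a subdivision $\zeta=(s=t_0<\dots<t_n=t)$ we set
\[R_\zeta=R^{t_n}_{t_{n-1}}\circ\dots\circ R^{t_1}_{t_0},\qquad \delta=\max_i(t_{i+1}-t_i).\]
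The Markov property of $V$ gives $V_\zeta=V^t_s$.

\subsection{First order convergence}
\begin{theo}\label{main}
Let $H$ satisfy Hypothesis \ref{esti}, and let $\kappa\in[0,C]$ be such that $\dd_p^2H\ge-\kappa\,{\rm id}$ everywhere or $\dd_p^2H\le\kappa\,{\rm id}$ everywhere. If $R$ is admissible, $u$ is $L$-Lipschitz and $3C\delta<1$, then
\[\|R_\zeta u-V^t_su\|_\infty\le\frac{\kappa\,\delta}{2(1-3C\delta)}\left(e^{C(t-s)}(1+L)-1\right)^2.\]
\end{theo}
The choice $\kappa=C$ is always allowed, so this contains \cite[Theorem 1.9]{R1}. The convergence is now uniform on $\rr^d$, and no Lipschitz estimate on $R$ is assumed. For $\kappa=0$ we recover the short time form of Joukovskaia's theorem. In the integrable case the bound does not grow with time.

\begin{add}\label{dc}
Let $H$ be integrable and satisfy Hypothesis \ref{esti}. Let $G:\rr^d\to\rr$ be a convex function such that $G+H$ or $G-H$ is convex. For every admissible $R$, every $\zeta$ and every $L$-Lipschitz $u$,
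\[\|R_\zeta u-V^t_su\|_\infty\le\delta\Big(\max_{\|p\|\le L}G-\min_{\|p\|\le L}G\Big).\]
In particular the error is at most $\frac12\kappa L^2\delta$.
\end{add}

The proof doubles the variables. In the usual argument, a test function of curvature $1/\rho$ costs $\rho$ at the initial time and $\delta/\rho$ through the consistency error, whence the rate $\sqrt\delta$. An admissible operator has no consistency error as long as the test function evolves classically, forward in one variable and backward in the other. This allows $\rho$ to be of order $\kappa\delta$.

Evolving convex test functions by the equation itself is an idea from the pathwise theory of Lions and P. E. Souganidis, where differences of convex functions also play a central role, see \cite{Sou18}. Classical solutions were used to compare $R$ and $V$ by P. Bernard \cite{Ber}, who proved that $V^t_su\le R^t_su$ for semiconcave $u$ and small $t-s$.

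\subsection{Optimality}
\begin{theo}\label{opt}
Denote by $\tau=t_1-t_0$ the first step of $\zeta$.
\begin{enumerate}
\item Given $\kappa,L,\ep>0$, there is an integrable $H$ satisfying Hypothesis \ref{esti}, with $d^2H\ge-\kappa\,{\rm id}$, such that for every $\zeta$ some $L$-Lipschitz $u$ satisfies
\[\|R_\zeta u-V^t_su\|_\infty\ge\left(\tfrac12\kappa L^2-\ep\right)\tau\quad\text{for all variational operators }R.\]
\item Let $H$ be integrable, satisfy Hypothesis \ref{esti}, and be neither convex nor concave. There are $L,c>0$ such that for every $\zeta$ some $L$-Lipschitz $u$ satisfies
\[\|R_\zeta u-V^t_su\|_\infty\ge c\,\tau\quad\text{for all variational operators }R.\]
For the minmax operator, one function $u$ works for all $\zeta$.
\end{enumerate}
\end{theo}
For integrable Hamiltonians and regular subdivisions there is thus a dichotomy. Either $H$ is convex or concave and the error vanishes, or the worst error is of order exactly $\delta$, however many steps are taken. That $R\neq V$ in the second case is due to Roos \cite{R2}. The new point is that the discrepancy survives the iteration.

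\subsection{Continuous Hamiltonians}
A \emph{monotone family} is a choice of a variational operator $R_H$ for each $H$ satisfying Hypothesis \ref{esti}, such that for all constants $c\ge0$
\begin{equation}\tag{M}\label{M}
H_0\le H_1+c\quad\Longrightarrow\quad R^t_{s,H_1}u\le R^t_{s,H_0}u+c(t-s).
\end{equation}
The minmax operators form a monotone family \cite[Propositions 1.7 and 1.8]{R1}, and the viscosity operators also satisfy \eqref{M}.

By monotonicity and additivity, all these operators extend by continuity to uniformly continuous functions $u$. By \eqref{M}, they extend to uniform limits of Hamiltonians satisfying Hypothesis \ref{esti}. Monotonicity, additivity and \eqref{M} pass to the limit, and for $V$ the limit is the usual viscosity solution, by stability.

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$, tending to $0$ at $0$, such that $\omega(r)/r^2$ is nonincreasing.

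\begin{hyp}\label{rough}
The Hamiltonian is uniformly continuous, $H(t,q,0)$ is bounded, $H$ is $K$-Lipschitz in $q$ for some $K>0$, and for some modulus $\omega$
\[|H(t,q,p+k)-2H(t,q,p)+H(t,q,p-k)|\le\omega(\|k\|)\quad\text{for all }k\ne0.\]
\end{hyp}

\begin{theo}\label{cont}
Under Hypothesis \ref{rough}, there are $c_d$, depending only on $d$, and $\delta_0>0$, depending only on $d$, $K$ and $\omega$, with the following property. For every monotone family, every $L$-Lipschitz $u$ and $\delta\le\delta_0$,
\[\|R_\zeta u-V^t_su\|_\infty\le(t-s)\left(\omega(\sqrt\delta)+2K\delta\right)+c_d\,\omega(\sqrt\delta)\left(e^{K(t-s)}(1+L)-1\right)^2.\]
Moreover, Addendum \ref{dc} holds for monotone families and uniformly continuous $H(p)$.
\end{theo}
Since $\delta\le\omega(\sqrt\delta)/\omega(1)$ for $\delta\le 1$, the error is $O(\omega(\sqrt\delta))$. It is $O(\delta^{\alpha/2})$ for Hamiltonians of class $\cc^\alpha$ in $p$, $0<\alpha\le2$. It is still $O(\delta)$ for differences of convex functions such as $|p_1|-|p_2|$. A similar interpolation, for a different problem, is carried out by Lions, B. Seeger and Souganidis in \cite{LSS}.

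\begin{theo}\label{contopt}
There is $c>0$ with the following property. Let $\omega$ be a modulus and let $\zeta$ be the regular subdivision of $[0,1]$ with $n$ steps. There exist a Hamiltonian, independent of $q$ and satisfying Hypothesis \ref{rough} with modulus $\omega$, and a $1$-Lipschitz $u$, such that for every monotone family
\[\|R_\zeta u-V^1_0u\|_\infty\ge c\,\omega(1/\sqrt n).\]
If $d\ge2$ the Hamiltonian can be taken integrable. If $d\ge3$ it can moreover be taken independent of $n$.
\end{theo}
The classical rate $\sqrt\delta$ is therefore the right one for Lipschitz Hamiltonians. We do not know the best rate for nonsmooth \emph{integrable} Hamiltonians when $d=1$.

\bigskip
Section \ref{upper} contains the proofs of Theorem \ref{main} and Addendum \ref{dc}. Theorem \ref{opt} is proved in Section \ref{lower}, and Theorems \ref{cont} and \ref{contopt} in Section \ref{seccont}. These two sections can be read in any order. Appendix \ref{life} estimates the life span of classical solutions with convex initial condition.

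\section{Comparing two admissible operators}\label{upper}
In this section $V$ plays no special role: we compare any two admissible operators $R$ and $\tilde R$. In view of Section \ref{seccont}, we keep track of the different derivatives of $H$ separately.

\subsection{Doubling variables with classical solutions}
Let $H$ satisfy Hypothesis \ref{esti}. Let $a,b,\kappa,K$ be positive constants, with $\kappa\le b$, such that
\begin{equation}\label{abk}
\begin{gathered}
|\dd^2_{(q,p)}H\,(\xi,\eta)\cdot(\xi,\eta)|\le a\|\xi\|^2+b\|\eta\|^2\quad\text{for all }\xi,\eta\in\rr^d,\\
\dd_p^2H\ge-\kappa\,{\rm id},\qquad \|\dd_qH\|\le K(1+\|p\|).
\end{gathered}
\end{equation}
We set $\Omega=\sqrt{ab}$, assume that $3\Omega\delta<1$, and define
\[B=\frac{1-3\Omega\delta}{\kappa\delta}.\]
The following lemma is proved in Appendix \ref{life}.

\begin{lem}\label{span}
Let $w$ be Lipschitz and $\cc^2$ with $0\le d^2w\le B\,{\rm id}$, and let $0\le t-s\le\delta$. Then $q\mapsto Q^t_s(q,dw(q))$ is a $\cc^1$-diffeomorphism of $\rr^d$. On $[s,t]\times\rr^d$ there is a classical solution equal to $w$ at time $s$, and there is a classical solution equal to $-w$ at time $t$.
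\end{lem}

\begin{lem}[One step]\label{step}
Let $0\le t-s\le\delta$. Let $\varphi(r,z)$ be smooth on $[s,t]\times\rr^d$, with $\dd_z\varphi$ bounded and $0\le\dd_z^2\varphi\le B\,{\rm id}$. Assume that for all $r,q,y$,
\begin{equation}\label{dbl}
\dd_r\varphi(r,q-y)+H(r,q,p)-H(r,y,p)\ge0,\quad\text{where }p=\dd_z\varphi(r,q-y).
\end{equation}
If $f$ and $g$ are Lipschitz and $f(x)-g(y)\le\varphi(s,x-y)$ for all $x,y$, then
\[R^t_sf(x)-\tilde R^t_sg(y)\le\varphi(t,x-y)\quad\text{for all }x,y.\]
\end{lem}

\begin{proof}
Fix $x$. For $(r,y)\in[s,t]\times\rr^d$, let $\Phi(r,y)$ be the value at $(t,x)$ of the classical solution that equals $\varphi(r,\cdot-y)$ at time $r$. Thus
\[\Phi(r,y)=\varphi(r,q-y)+\aaa^t_r(\gamma),\]
where $\gamma$ is issued at time $r$ from $(q,p)$, with $p=\dd_z\varphi(r,q-y)$, and $q$ is determined by $Q^t_r(q,p)=x$. By Lemma \ref{span} and the implicit function theorem, $q$ is a $\cc^1$ function of $(r,y)$. The endpoint $(t,x)$ being fixed, the first variation of the action is $H(r,q,p)\,dr-p\cdot dq$. Hence
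\[\dd_y\Phi=-p,\qquad\dd_r\Phi=\dd_r\varphi(r,q-y)+H(r,q,p).\]
By \eqref{dbl}, the $\cc^1$ function $\psi=-\Phi$ satisfies $\dd_r\psi+H(r,y,\dd_y\psi)\le0$. Moreover $\dd_y\psi$ is bounded and $\psi(t,y)=-\varphi(t,x-y)$.

Let $v$ be the classical solution with $v(t,\cdot)=\psi(t,\cdot)$ given by Lemma \ref{span}. Then $\psi-v$ is nonincreasing along the integral curves of the bounded continuous vector field
\[\int_0^1\dd_pH\big(r,y,\theta\,\dd_y\psi+(1-\theta)\,\dd_yv\big)\,d\theta,\]
and it vanishes at time $t$. Therefore $\psi(s,\cdot)\ge v(s,\cdot)$.

For each $y$ we have $f\le g(y)+\varphi(s,\cdot-y)$. Since $R$ is admissible,
\[R^t_sf(x)\le g(y)+\Phi(s,y)\le g(y)-v(s,y).\]
We read this as an inequality between functions of $y$, namely $g\ge R^t_sf(x)+v(s,\cdot)$. Since $\tilde R$ is admissible, $\tilde R^t_sg\ge R^t_sf(x)+v(t,\cdot)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
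\begin{prop}\label{two}
Assume \eqref{abk} and $3\Omega\delta<1$. If $u$ is $L$-Lipschitz and $L_r=e^{K(r-s)}(1+L)-1$, then
\[\|R_\zeta u-\tilde R_\zeta u\|_\infty\le\frac{\kappa\,\delta\,L_t^2}{2(1-3\Omega\delta)}.\]
\end{prop}
\begin{proof}
Let $\rho=L_t/B$. Consider the convex function equal to $\|z\|$ for $\|z\|\ge\rho$ and to $(\|z\|^2+\rho^2)/(2\rho)$ otherwise. Let $\beta$ be its convolution with an even mollifier supported in $B(0,\ep)$. Then
\[\beta(z)\ge\|z\|,\qquad\|d\beta\|\le1,\qquad0\le d^2\beta\le\rho^{-1}{\rm id},\qquad\beta(0)\le\rho/2+\ep.\]
The function $\varphi(r,z)=L_r\beta(z)$ satisfies $0\le\dd_z^2\varphi\le B\,{\rm id}$ on $[s,t]\times\rr^d$. It satisfies \eqref{dbl}, because $\|p\|\le L_r$ and $\dd_r\varphi(r,q-y)\ge K(1+L_r)\|q-y\|$.

Since $u(x)-u(y)\le\varphi(s,x-y)$, we may apply Lemma \ref{step} on each step of $\zeta$ in turn. At $x=y$ we obtain
\[R_\zeta u-\tilde R_\zeta u\le L_t\beta(0)\le\frac{L_t^2}{2B}+\ep L_t .\]
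Let $\ep$ tend to $0$, and exchange $R$ and $\tilde R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\dd_p^2H\ge-\kappa\,{\rm id}$ with $\kappa>0$, apply Proposition \ref{two} with $a=b=K=C$ and $\tilde R=V$. The case $\kappa=0$ follows by letting $\kappa$ decrease to $0$. If $\dd_p^2H\le\kappa\,{\rm id}$, note that $u\mapsto-R^t_s(-u)$ is admissible for $-H(t,q,-p)$, to which the first case applies.
\end{proof}

\subsection{The integrable case}
\begin{proof}[Proof of Addendum \ref{dc}]
By the same symmetry we may assume that $G+H$ is convex, and we may take $L>0$. Let $\ep>0$. A sufficiently fine mollification $\tilde G$ of $G$ satisfies $|\tilde G-G|\le\ep$ and $d^2(\tilde G+H)\ge-\frac{\ep}{2L}{\rm id}$ on $\bar B(0,L)$. Set $G_\ep(p)=\tilde G(p)-\ep\sqrt{L^2-\|p\|^2}$.

For $0\le\theta\le\delta$, the function $\delta G_\ep+\theta H$ has a positive definite Hessian on the open ball, and its radial derivative tends to $+\infty$ at the boundary. Hence the maximum
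\[\Phi(\theta,z)=\max_{\|p\|\le L}\big(p\cdot z-\delta G_\ep(p)-\theta H(p)\big)\]
is attained at a single interior point $p$, which is a $\cc^1$ function of $(\theta,z)$. As $\dd_z\Phi=p$ and $\dd_\theta\Phi=-H(p)$, the function $\Phi$ is a classical solution. So is $(r,y)\mapsto-\Phi(t_{i+1}-r,x-y)$ on $[t_i,t_{i+1}]\times\rr^d$, for each $x$.

Let $\varphi=\Phi(0,\cdot)$, and suppose that $f(x)-g(y)\le\varphi(x-y)$ for all $x,y$. The first solution gives $R^{t_{i+1}}_{t_i}f(x)\le g(y)+\Phi(t_{i+1}-t_i,x-y)$ for all $y$. The second one then gives
\[\tilde R^{t_{i+1}}_{t_i}g(y)\ge R^{t_{i+1}}_{t_i}f(x)-\varphi(x-y).\]
The inequality is thus preserved at each step. Initially $u(x)-u(y)\le\varphi(x-y)+\delta\max G_\ep$, and $\varphi(0)=-\delta\min G_\ep$. Hence $R_\zeta u-\tilde R_\zeta u\le\delta(\max G_\ep-\min G_\ep)$. Let $\ep$ tend to $0$, and exchange the two operators. The last statement is the case $G=\kappa\|p\|^2/2$.
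\end{proof}

\section{Lower bounds for smooth Hamiltonians}\label{lower}
In this section $H$ is integrable and $R$ is a variational operator. We write $R^h$ and $V^h$ for a step of length $h$, whatever its initial time. The variational property extends by mollification to Lipschitz functions \cite[Proposition 1.8]{R2}: for each $x$ there are a point $q$ and a vector $p$ in the Clarke derivative $\dd u(q)$ such that
\begin{equation}\label{char}
x-q=h\,dH(p),\qquad R^hu(x)=u(q)+p\cdot(x-q)-hH(p).
\end{equation}
We also use the comparison principle and the finite speed of propagation for viscosity solutions, see \cite{CL83,Bar}.

In each example the viscosity solution erodes a peak or a ridge of $u$, while the first step of $R$ does not. The next lemma keeps the later steps from catching up.

\begin{lem}\label{tent}
If $H(re_1)\le0$ for $|r|\le\ell$, then $w(q)=-\ell|q_1|$ satisfies $R^hw\ge w$.
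\end{lem}
\begin{proof}
In \eqref{char} we have $H(p)\le0$, and $w(q)+p\cdot(x-q)\ge w(x)$ by concavity.
\end{proof}

\subsection{The constant}
\begin{proof}[Proof of Theorem \ref{opt}-(1)]
All functions will depend on the first coordinate only, so we write the proof for $d=1$. Let $0<\ell<L$. Let $J$ be smooth, even and convex, with bounded second derivative, and vanishing exactly on $[-\ell,\ell]$. For $N>0$ set
\[H(p)=-\tfrac12\kappa p^2+NJ(p),\qquad\gamma=\tfrac12\kappa\ell^2\tau,\qquad u(q)=\max(\gamma-L|q|,-\ell|q|).\]

Consider \eqref{char} with $h=\tau$. If $|p|<\ell$, then $q=0$ and $R^\tau u(x)\ge\gamma-\ell|x|$. If $p\in[\ell,L]$, then $q\le0$ and $u(q)\ge\ell q$. Since $H''\ge-\kappa$ and $-\tau H(\ell)=\gamma$, we get
\[R^\tau u(x)\ge\ell x-\tau\big(H(p)+H'(p)(\ell-p)\big)\ge\gamma-\ell|x|-\tfrac12\kappa(L-\ell)^2\tau .\]
The case $p\le-\ell$ is symmetric. Lemma \ref{tent} then gives
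\[R_\zeta u(0)\ge\tfrac12\kappa\big(\ell^2-(L-\ell)^2\big)\tau .\]

On the other hand, $u$ lies below the convex function $g(q)=\max(\gamma+Lq,\ell q)$. Hopf's formula \cite{BE} states that $V^hg(x)=\sup_p(px-g^*(p)-hH(p))$, where $g^*$ is the Legendre transform of $g$. For $0<\theta<1$ and $x\le0$ it gives
\[V^{\theta\tau}u(x)\le\tau\max_{\ell\le p\le L}\Big(\tfrac12\kappa\ell^2\,\frac{p-\ell}{L-\ell}-\theta NJ(p)\Big)+\tfrac12\kappa L^2\theta\tau .\]
The same bound holds for $x\ge0$ by symmetry. It holds at all later times, because constants are solutions. The maximum tends to $0$ as $N\to\infty$. It remains to take $\ell$ close to $L$, then $\theta$ small, then $N$ large. These choices do not depend on $\zeta$.
\end{proof}

\subsection{Hamiltonians that are neither convex nor concave}
Affine changes of the variable $p$, and the addition of an affine function to $H$, correspond to affine changes of $(t,q,u)$ which preserve $t$ and the class of variational operators. We call them \emph{normalizations}. The class of variational operators of a given $H$ is also invariant under translations and dilations of $(t,q,u)$.

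\begin{prop}\label{erode}
Let $H$ be as in Theorem \ref{opt}-(2). After a normalization, $H(0)=0$, $dH(0)=0$, and there are $\ep,\gamma,h_0>0$ and a Lipschitz function $U$, with $U(0)=0$, such that:
\begin{itemize}
\item[(a)] $H(re_1)\le0$ for $|r|\le2\ep$,
\item[(b)] $V^hU(0)\le-\gamma$ for $h\ge h_0$,
\item[(c)] $R^hU(x)\ge-\gamma/2-2\ep|x_1|$ for all $x$, all $h\ge h_0$ and all variational operators $R$.
\end{itemize}
\end{prop}

\begin{proof}
By \cite[Proposition 2.5]{R2}, either $H$ is neither convex nor concave along some line, or its Hessian has eigenvalues of both signs at some point.

In both cases we will have $-A-\ep|q_1|\le U\le0$ for some constant $A$. By (a) and Lemma \ref{tent}, this gives $-A-\ep|x_1|\le R^hU(x)\le0$, so (c) holds for $|x_1|\ge A/\ep$. It will thus suffice to show that $R^hU(x)\to0$ as $h\to\infty$, uniformly in $R$ and in $x$ with $|x_1|\le A/\ep$. Note that $R^hU(x)$ is bounded on that strip.

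\emph{First case: a line.} Let $g$ be the restriction of $H$ to the line. The function $g'$ is not monotone. Reversing the line if necessary, we find $r_1<r_2<r_3$ such that the minimum $m$ of $g'$ on $[r_1,r_3]$ is attained at $r_2$, and neither at $r_1$ nor at $r_3$.

Take a regular value $\sigma$ of $g'$ slightly larger than $m$, and let $r_0$ be the first point of $[r_1,r_2]$ where $g'=\sigma$. Then $g''(r_0)<0$ and
\[g(r_3)-g(r_0)-\sigma(r_3-r_0)\ge\int_{r_2}^{r_3}(g'-m)-(\sigma-m)(r_3-r_1)>0.\]
The function $g(r)-\sigma r$ has finitely many critical points in $(r_1,r_3)$, all nondegenerate. The critical value attached to such a point $r$ has derivative $-r$ with respect to $\sigma$. After a small change of $\sigma$, these critical values are therefore distinct.

We normalize $H$ at the point $r_0$, and set $k(r)=H(re_1)$ and $\bar r=r_3-r_0$. Then $k(0)=k'(0)=0$, $k''(0)<0$ and $k(\bar r)>0$, and $k$ and $k'$ have no common zero in $(0,\bar r]$. Choose $\ep$ so small that $k''<0$ on $[-2\ep,2\ep]$, which gives (a), and that $\ep k(\bar r)+\bar rk(-\ep)>0$. Let $U$ be the continuous function of $q_1$ that vanishes at $0$ and has slopes $\ep$ on $(-\infty,-1)$, $\bar r$ on $(-1,0)$ and $-\ep$ on $(0,\infty)$.

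For $\theta>0$ small and $|x_1|\le1/2$, the finite speed of propagation gives
\[V^\theta U(x)\le\min\big(\bar rx_1-\theta k(\bar r),\,-\ep x_1-\theta k(-\ep)\big)\le-\theta\,\frac{\ep k(\bar r)+\bar rk(-\ep)}{\ep+\bar r}<0 .\]
Elsewhere $U\le-\ep/2$, so $V^\theta U\le-\ep/4$ for $\theta$ small. Hence $V^\theta U\le-\gamma$ for some $\gamma>0$. Since constants are solutions, (b) follows.

Now consider \eqref{char} with $|x_1|\le A/\ep$ and $h$ large. We have $p=re_1$ and $x_1=q_1+hk'(r)$. If $q_1>0$, then $r=-\ep$ and $x_1\ge hk'(-\ep)$, which is impossible. Likewise $q_1<-1$ is impossible. So $q_1$ is bounded and $k'(r)=O(1/h)$. As $R^hU(x)$ is bounded, we also have $k(r)=O(1/h)$. The only common zero of $k$ and $k'$ in $[-\ep,\bar r]$ is $0$, so $r\to0$. This forces $q_1=0$ and $r=O(1/h)$. Hence $R^hU(x)=O(1/h)$.

\emph{Second case: a saddle.} We normalize so that $H(0)=0$, $dH(0)=0$, and the quadratic part of $H(p_1,p_2,0)$ at the origin is $p_2^2-p_1^2$. Set $p^\pm=\pm\ep(e_1-2e_2)$. For $\ep$ small, we have (a), $H(p^\pm)>0$, $H(re_2)\ge0$ for $|r|\le\ep$, and
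\begin{equation}\label{cone}
p_1\,\dd_{p_1}H(p_1,p_2,0)\le-p_1^2\quad\text{whenever }|p_2|\le2|p_1|\le2\ep .
\end{equation}
Let $\sigma$ be a smooth function with $|\sigma|\le1$, $|\sigma'|\le2$, and $\sigma(y)=2y$ for $|y|\le1/4$. Set
\[U(q)=-\ep|q_1-\sigma(q_2)| .\]

For $\theta$ small and $|x_2|\le1/8$, the finite speed of propagation gives
\[V^\theta U(x)\le\min_\pm\big(p^\pm\cdot x-\theta H(p^\pm)\big)\le-\theta\min_\pm H(p^\pm)<0 .\]
Also $V^\theta U\le0$ everywhere. So $V^\theta U(x)\le\gamma(8|x_2|-1)$ for some $\gamma\in(0,\ep/8]$. The right hand side is a stationary viscosity supersolution, because $H(re_2)\ge0$ for $|r|\le\ep$. This proves (b).

In \eqref{char} we have $p=r(e_1-\sigma'(q_2)e_2)$ with $|r|\le\ep$, so \eqref{cone} applies. If $q_1>\sigma(q_2)$, then $r=-\ep$ and $x_1\ge-1+h\ep$. This is impossible for $|x_1|\le A/\ep$ and $h$ large, and so is $q_1<\sigma(q_2)$. Hence $U(q)=0$ and $|q_1|\le1$. By \eqref{cone}, $h|r|\le|x_1-q_1|$, so $p=O(1/h)$. Finally $R^hU(x)=h\big(p\cdot dH(p)-H(p)\big)=O(1/h)$.
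\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}-(2)]
We may assume that $H$ is normalized. Let $\lambda$ be the largest number of the form $2^i$, $i\in\mathbb Z$, such that $\lambda\le\tau/h_0$, and set $U_\lambda=\lambda U(\cdot/\lambda)$. By (b) and dilation, $V^t_sU_\lambda(0)\le-\lambda\gamma$. By (c) and dilation for the first step, and by Lemma \ref{tent} for the others, $R_\zeta U_\lambda(0)\ge-\lambda\gamma/2$. The error is thus at least $\gamma\tau/(4h_0)$.

For the last statement, choose for each $\lambda\in2^{\mathbb Z}$ and each integer $j\geq 1$ a ball of radius $j$. Place these balls so that the distance between any two exceeds the sum of their radii. On each ball, put the translate of $U_\lambda$ centered there. The resulting function has Lipschitz constant at most ${\rm Lip}(U)$, and we extend it to a function $u$ on $\rr^d$ with the same constant. The operator $V$ and the iterated minmax operator have finite speed of propagation \cite[Propositions 1.10 and 3.2]{R1}. For any $\zeta$, the previous estimate therefore holds for $u$ at the center of a ball with the right $\lambda$ and $j$ large.
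\end{proof}

\section{Continuous Hamiltonians}\label{seccont}
\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{cont}]
By \eqref{M} and the weak contraction property, two Hamiltonians $H$ and $\tilde H$ satisfy
\begin{equation}\label{pert}
\|R_{\zeta,H}u-R_{\zeta,\tilde H}u\|_\infty\le(t-s)\|H-\tilde H\|_\infty ,
\end{equation}
and the same holds for $V$. Let $\tilde H$ be the mollification of $H$, with even kernels, at scale $\delta$ in $q$, at scale $\sqrt\delta$ in $p$, and at scale $\ep$ in $t$. It satisfies Hypothesis \ref{esti} with some constant, and
\[\|H-\tilde H\|_\infty\le K\delta+\tfrac12\omega(\sqrt\delta)+o(1)\quad\text{as }\ep\to0.\]
The Hessian of the kernel in $p$ is even and has zero mean, so $\dd_p^2\tilde H$ is an integral of second differences of $H$. With $c=c_d$, we get
\[\|\dd_q\tilde H\|\le K,\quad\|\dd_q^2\tilde H\|\le\frac{cK}{\delta},\quad\|\dd_q\dd_p\tilde H\|\le\frac{cK}{\sqrt\delta},\quad\|\dd_p^2\tilde H\|\le\kappa:=\frac{c\,\omega(\sqrt\delta)}{\delta}.\]
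Hence \eqref{abk} holds with $a=2cK/\delta$ and $b=\kappa+cK$. Then
\[(\Omega\delta)^2=2c^2K\big(\omega(\sqrt\delta)+K\delta\big),\]
which is at most $1/36$ for $\delta\le\delta_0$. Proposition \ref{two} bounds the error for $\tilde H$ by $\kappa\delta L_t^2=c\,\omega(\sqrt\delta)L_t^2$. We conclude by applying \eqref{pert} to $R$ and to $V$, and letting $\ep$ tend to $0$.

For the last statement, mollify $H$ and $G$ with the same kernel, apply Addendum \ref{dc}, and pass to the limit using \eqref{pert}.
\end{proof}

\subsection{A periodic Hamiltonian with a winding valley}
Let $F:\rr\to[0,1]$ be smooth and $10$-periodic, with $F(0)=0$ and $F=1$ on $[1,9]$. Set
\[H_\star(p_1,p_2)=F(p_1-5\sin\pi p_2).\]
Near a saddle of the initial condition, the viscosity solution feels the horizontal segments on which $H_\star=1$. A long step of the variational operator follows instead a winding curve on which $H_\star=0$.

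To make this precise, write $p=(p_1,p_2,p'')$ for $d\ge2$. Let $H(p)$ be bounded and uniformly continuous, with
\begin{equation}\label{slab}
H(p)=H_\star(p_1,p_2)\quad\text{for all $p''$ in a neighbourhood of $0$.}
\end{equation}
Fix $\rho\ge1$, larger than the Lipschitz constant of $H_\star$, such that
\[F(r)\le E(r):=\rho\big(\sqrt{1+r^2}-1\big)\quad\text{for all }r.\]

\begin{lem}\label{valley}
Let $w(q)=f(q_1)+g(q_2)$ be Lipschitz and $\cc^2$, let $h>0$ and $x\in\rr^d$. For every monotone family the following holds.
\begin{enumerate}
\item $V^hw\le w$ and $R^hw\ge w-h$.
\item If $f''\le2$, and $g''\le-\frac12$ on $[x_2-\rho h,x_2+\rho h]$, then $V^hw(x)\le w(x)-h+1$.
\item If $g$ is concave, and $f''\ge\frac12$ on $[x_1-\rho h,x_1+\rho h]$, then $R^hw(x)\ge w(x)-100$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a smooth function $\Theta(p'')$, zero near $0$ and constant at infinity, such that $|H-H_\star|\le\Theta$. By \eqref{M}, we may replace $H$ by $H_\star-\Theta$ to bound $V^hw$ from above. As $w$ does not depend on $q''$, this amounts to taking $d=2$ and $H=H_\star$.

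(1) Since $H_\star\ge0$, the function $w$ is a stationary supersolution. For $R$, use \eqref{M} and the variational property of the Hamiltonian $1+\Theta\geq H$.

(2) On the ball $\bar B(x,\rho h)$, the function $w$ lies below
\[Z(y)=w(x)+dw(x)\cdot(y-x)+(y_1-x_1)^2-\tfrac14(y_2-x_2)^2 .\]
Let $\Lambda$ be the closed set of points $z$ such that $p=dZ(z)$ satisfies $p_1-5\sin\pi p_2\in5+10\mathbb Z$. Define
\[W=\min_{z\in\Lambda}W_z,\qquad W_z(y)=Z(y)+(y_1-z_1)^2+\tfrac14(y_2-z_2)^2 .\]
When $z$ runs through $\{y_1\}\times[y_2-2,y_2+2]$, the coordinate $p_1$ is constant and $p_2$ covers an interval of length $2$. This segment therefore meets $\Lambda$. Hence $Z\le W\le Z+1$, and any $z$ realizing the minimum at $y$ satisfies $|y_1-z_1|\le1$. For such a point $z$,
\[dW_z(y)=dZ(z)+4(y_1-z_1)e_1,\quad\text{so that}\quad H_\star(dW_z(y))=1 .\]
A test function touching $W$ from below at $y$ also touches $W_z$. Thus $W(y)-t$ is a viscosity supersolution. Since $H_\star$ is $\rho$-Lipschitz, comparison in the cone of dependence gives $V^hw(x)\le W(x)-h\le w(x)+1-h$.

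(3) Choose $m\in10\mathbb Z$ with $|m-f'(x_1)|\le5$. The Hamiltonian $E(p_1-m-5\sin\pi p_2)+\Theta(p'')$ satisfies Hypothesis \ref{esti} and lies above $H$. By \eqref{M} and the variational property, there is a point $q$ such that, with $p=dw(q)$ and $\mu=m+5\sin\pi p_2$,
\[x_1-q_1=hE'(p_1-\mu),\qquad R^hw(x)\ge w(q)+p\cdot(x-q)-hE(p_1-\mu).\]
In particular $|x_1-q_1|\le\rho h$. Since $E$ is convex and $E(0)=0$, we have $hE(p_1-\mu)\le(p_1-\mu)(x_1-q_1)$. Therefore
\[R^hw(x)\ge\big[f(q_1)+\mu(x_1-q_1)\big]+\big[g(q_2)+g'(q_2)(x_2-q_2)\big].\]
The second bracket is at least $g(x_2)$, by concavity. Since $|\mu-f'(x_1)|\le10$, the first one is at least
\[f(x_1)-10|q_1-x_1|+\tfrac14(q_1-x_1)^2\ge f(x_1)-100.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{contopt}}
Let $h=102$. Fix a smooth function $f_1$ with $f_1(0)=0$, $|f_1'|\le4$, $0\le f_1''\le1$, and $f_1''=1$ on $[-3,3]$. Fix a smooth function $\chi_1:\rr\to[0,1]$, supported in $[-1,1]$, with $\chi_1(0)=1$. Set $f_M=M^2f_1(\cdot/M)$ and $\chi_M=\chi_1(\cdot/M)$. There is a numerical constant $M_0\geq1$ such that, for $M\ge M_0\sqrt n$,
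\[\rho h\le2M\quad\text{and}\quad|\lambda\chi_M''|\le\tfrac12\quad\text{for }0\le\lambda\le nh .\]
We first construct an error of size $n$ after $n$ steps of length $h$, from a $6M$-Lipschitz initial condition, and then rescale.

\emph{First step: $d\ge2$.} Let $H$ satisfy \eqref{slab}, and set
\[u=f_M(q_1)-f_M(q_2),\qquad u^+_\lambda=u-\lambda\chi_M(q_2),\qquad u^-_\lambda=u-\lambda\big(1-\chi_M(q_1)\big).\]
Let $0\le\lambda\le nh$. We apply Lemma \ref{valley}-(2) to $u^+_\lambda$ where $|x_2|\le M$, Lemma \ref{valley}-(3) to $u^-_\lambda$ where $|x_1|\le M$, and Lemma \ref{valley}-(1) elsewhere. This gives
\[V^hu^+_\lambda\le u^+_{\lambda+h-1},\qquad R^hu^-_\lambda\ge u^-_{\lambda+h}-100 .\]
After $n$ steps, the viscosity solution is at most $-101n$ at the origin, while the iterated variational operator gives at least $-100n$.

\emph{Second step: $d=1$.} Let $H(t,p)=\frac\pi2\sin(2\pi t/h)\cos\pi p$. Over a period, each trajectory closes up and has zero action, so each step of $R$ is the identity. The solution issued from an affine function of slope $p$ decreases by $\frac h2\cos\pi p$ during the first half period, and comes back during the second.

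Let $g$ be concave, Lipschitz and $\cc^2$. Comparison with tangent lines gives $V^h_0g\le g$. Suppose moreover that $g''\le-\frac12$ on $[x-4,x+4]$, and let $m$ be an odd integer with $|m-g'(x)|\le1$. Then $g(y)\le g(x)+4+(m\pm1)(y-x)$ for all $y$. We evolve these two lines for half a period and take their mean, which gives
\[V^{h/2}_0g(y)\le g(x)+4+m(y-x)-h/2 .\]
This line of slope $m$ loses another $h/2$ during the second half period. So $V^h_0g(x)\le g(x)+4-h$. Applying this to $g=-f_M-\lambda\chi_M$ as in the first step, we find $V^{nh}_0(-f_M)(0)\le-n(h-4)$. The error is again at least $n$.

\emph{Third step: rescaling.} Let $\eta=2^{-j}$ be the largest power of $2$ such that $M=1/(6\eta)\ge M_0\sqrt n$. Let $A=c_0\,\omega(\eta)$, where $c_0$ is a small numerical constant. The change
\[v(t,q)\longmapsto\frac A{nh}\,v\Big(nht,\frac{nh\eta}Aq\Big)\]
transforms $H(t,p)$ into $A\,H(nht,p/\eta)$, and monotone families into monotone families. It transforms our initial conditions into $1$-Lipschitz functions, and the $n$ steps into the regular subdivision of $[0,1]$. The error becomes at least
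\[\frac Ah\ge\frac{c_0}{h\,(12M_0)^2}\,\omega(1/\sqrt n),\]
because $\eta\ge1/(12M_0\sqrt n)$ and $\omega(r)/r^2$ is nonincreasing.

Take $H=H_\star$ if $d\geq2$, and the Hamiltonian of the second step if $d=1$. The second differences of the rescaled Hamiltonian are bounded by a numerical constant times
\[c_0\,\omega(\eta)\min\big(1,\|k\|^2/\eta^2\big)\le c_0\,\omega(\|k\|).\]
So Hypothesis \ref{rough} holds for $c_0$ small.

Finally, let $d\ge3$. Take a smooth function $\chi$ supported in $(1,2)$ and equal to $1$ near $3/2$, and set
\[H(p)=c_0\sum_{j\ge1}\omega(2^{-j})\,H_\star(2^jp_1,2^jp_2)\,\chi(2^jp_3).\]
The terms have disjoint supports, so at most three of them contribute to a second difference. Hence $H$ satisfies Hypothesis \ref{rough} for $c_0$ small. Given $n$, add $\frac32\eta\,q_3$ to the initial condition, which remains $1$-Lipschitz. After the corresponding translation of $p_3$ and the inverse of the rescaling above, $H$ satisfies \eqref{slab}. The first step applies and gives the same lower bound.\qed

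\appendix
\section{Life span of classical solutions}\label{life}
\begin{proof}[Proof of Lemma \ref{span}]
We may assume that $s=0$. Fix $q$, and let $(X(r),Y(r))$ be the derivative with respect to $q$ of $\phi^r_0(q,dw(q))$. As long as $X$ is invertible, the matrix $S=YX^{-1}$ is symmetric and solves the Riccati equation
\[\dot S=-H_{qq}-H_{qp}S-SH_{pq}-SH_{pp}S,\qquad S(0)=d^2w(q).\]
Its smallest and largest eigenvalues $\lambda_-$ and $\lambda_+$ are locally Lipschitz. At almost every time, if $e$ is an associated unit eigenvector,
\[\dot\lambda_\pm=\dot Se\cdot e=-\dd^2_{(q,p)}H\,(e,\lambda_\pm e)\cdot(e,\lambda_\pm e).\]

Set $\nu=\sqrt{a/b}$. By \eqref{abk}, $\dot\lambda_-\ge-a-b\lambda_-^2$. Since $\lambda_-(0)\ge0$, we get $\lambda_-(r)\ge-\nu\tan(\Omega r)\ge-\nu$ for $r\le\delta$.

Applying \eqref{abk} to $(e,\nu e)$ and $(e,-\nu e)$ shows that $|H_{qp}e\cdot e|\le\Omega$. Hence $\dot\lambda_+\le a+2\Omega|\lambda_+|+\kappa\lambda_+^2$. As $a=\Omega\nu$, the function $m=\nu+\max(\lambda_+,0)$ satisfies $\dot m\le2\Omega m+\kappa m^2$. Thus, for $r\le\delta$,
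\[\frac1{m(r)}\ge\frac{e^{-2\Omega\delta}}{B+\nu}-\kappa\delta .\]
The right hand side is positive. Indeed $\kappa\nu\le b\nu=\Omega$, so that $\kappa\delta(B+\nu)\le1-2\Omega\delta<e^{-2\Omega\delta}$.

The matrix $S$ is therefore bounded independently of $q$ and $r$. Since $\dot X=(H_{pq}+H_{pp}S)X$, the matrix $X$ stays invertible on $[0,\delta]$, with a uniformly bounded inverse. By Hadamard's global inverse function theorem, $q\mapsto Q^r_0(q,dw(q))$ is a diffeomorphism for each $r\in[0,\delta]$. The method of characteristics then gives a $\cc^2$ solution. Its momenta are bounded by Gr\"onwall's lemma and Hypothesis \ref{esti}, so it is Lipschitz.

Finally, the Hamiltonian $H(t-r,q,-p)$ also satisfies \eqref{abk}. If $\tilde v$ is its classical solution with initial condition $w$, then $-\tilde v(t-r,\cdot)$ solves \eqref{HJ} and equals $-w$ at time $t$.
\end{proof}

\end{document}
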